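\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\irr}{\mathrm{irr}}

\title{Sharp asymptotics for Dedekind's problem in the hypergrid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A(t,n)$ be the number of antichains in the poset $[t]^n=\{0,\dots,t-1\}^n$, and let $\alpha(t,n)$ be its width. Falgas-Ravry, R\"aty and Tomon proved that $\log_2A(t,n)\le(1+O((\log n)^3/n))\cdot\alpha(t,n)$, and conjectured that the true error term is exponentially small in $n$. We confirm this by showing that for all $t,n\ge2$,
$$\log_2A(t,n)\le\left(1+O(2^{-n/2})\right)\cdot\alpha(t,n),$$
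which is best possible up to the absolute constant. More precisely, we find the asymptotic value of $\log_2A(t,n)-\alpha(t,n)$ as $n\to\infty$, uniformly in $t$. For $t\le2^{cn}$, we also determine $A(t,n)$ itself up to a factor of $1+o(1)$, and show that almost every antichain lies in three consecutive levels. This extends theorems of Korshunov ($t=2$) and of Jenssen, Park and Sarantis ($t=3$).
\end{abstract}

\section{Introduction}
\subsection{Antichains in the Boolean lattice}

In 1897, Dedekind asked how many antichains there are in the Boolean lattice $\{0,1\}^n$. The subsets of a middle level already provide $2^{\binom n{\lfloor n/2\rfloor}}$ of them. Kleitman and Markowsky \cite{KM} showed that this exponent is correct up to a factor of $1+O((\log n)/n)$, and Kahn \cite{Kahn} later found an entropy proof. An asymptotic formula for the number itself is due to Korshunov \cite{Kor}. Sapozhenko \cite{Sap} reproved it with his graph container method, and Jenssen, Malekshahian and Park \cite{JMP} refined it using the cluster expansion.

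\subsection{Antichains in the hypergrid}

The \emph{hypergrid} is the set $[t]^n=\{0,\dots,t-1\}^n$, ordered coordinate-wise. Write $A(t,n)$ for its number of antichains and $\alpha=\alpha(t,n)$ for the size of a largest one. The \emph{level} $L_k$ consists of the points with coordinate sum $k$. The \emph{middle levels} are $L_m$ and $L_{(t-1)n-m}$, where $m=\lfloor(t-1)n/2\rfloor$, and they have size $\alpha$ (see \cite{And}). Let $\kappa\in\{1,2\}$ be the number of middle levels.

Moshkovitz and Shapira \cite{MS} proved that
\begin{equation}\label{eq:MS}
\log_2A(t,n)\le2t^{n-1}\qquad(t,n\ge2),
\end{equation}
and asked whether $\log_2A(t,n)=(1+o(1))\alpha$ as $n\to\infty$. For $t$ small compared to $n$, this was shown in \cite{CCT,NSS,PST,PZ}. Falgas-Ravry, R\"aty and Tomon \cite{FRT} answered the question for all $t$ by proving
$$\log_2A(t,n)\le\left(1+O\left(\frac{(\log n)^3}{n}\right)\right)\cdot\alpha.$$
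To our knowledge this is the best bound so far that is uniform in $t$. They also suggested the conjecture that $\log_2A(t,n)=(1+2^{-\Theta(n)})\alpha$, and proved the corresponding lower bound. Korshunov's theorem gives the case $t=2$. Recently, Jenssen, Park and Sarantis \cite{JPS} settled the case $t=3$ by finding an asymptotic formula for $A(3,n)$. We prove the conjecture in full.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for all $t,n\ge2$,
$$\log_2A(t,n)\le\left(1+K\cdot2^{-n/2}\right)\cdot\alpha(t,n).$$
\end{theorem}

In fact, we identify the error term. Let $W=L_{m-1}\cup L_{m+1}$, and for $J\subseteq W$ let $\partial J$ be the set of points of $L_m$ comparable to some point of $J$. Define $\tau_j=\tau_j(t,n)$ by the formal power series
$$\sum_{j\ge1}\tau_jz^j=\ln\sum_{\substack{J\subseteq W\\ J\text{ an antichain}}}z^{|J|}2^{-|\partial J|}.$$
In particular,
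$$\tau_1=\sum_{v\in W}2^{-|\partial v|},\qquad\text{where }n/2\le|\partial v|\le n\text{ for all }v\in W.$$
Explicitly, $2^n\tau_1$ is the sum of the coefficients of $x^{m+1}$ and $x^{(t-1)n-m+1}$ in $(2+x+\dots+x^{t-1})^n$.

\begin{theorem}\label{thm:second}
There is an absolute constant $c>0$ such that for all sufficiently large $n$ and every $t\ge2$,
$$\ln A(t,n)=\alpha(t,n)\ln2+\left(1+O(2^{-cn})\right)\cdot\tau_1.$$
Moreover, if $t\ge2^n$, then $\tau_1=(1+O(2^{-cn}))\cdot2^{1-n}\alpha(t,n)$.
\end{theorem}

Thus the relative error in the trivial bound $\log_2A(t,n)\ge\alpha$ always lies between $\Omega(2^{-n})$ and $O(2^{-n/2})$. The first order of magnitude is attained for large $t$, and the second for $t=2$. Unless $t$ is exponentially large, we can also estimate $A(t,n)$ itself.

\begin{theorem}\label{thm:asymp}
There is an absolute constant $c>0$ such that if $n$ is sufficiently large and $2\le t\le2^{cn}$, then
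$$A(t,n)=\left(1+O(2^{-n/2})\right)\cdot\kappa\cdot2^{\alpha(t,n)}\cdot\exp\left(\tau_1+\dots+\tau_{\lceil3\log_2t\rceil}\right).$$
Furthermore, all but a $2^{-\Omega(n^2)}$ proportion of the antichains are contained in the union of a middle level and the two levels adjacent to it.
\end{theorem}

\subsection{Partitions and monotone paths}

Let $P_{n-1}(t)$ be the number of $(n-1)$-dimensional $t\times\dots\times t$ arrays with entries in $\{0,\dots,t\}$ that are weakly decreasing in each direction. Let $N_3(n,t)$ be the $n$-color Ramsey number of the $3$-uniform monotone path with $t$ edges. Moshkovitz and Shapira \cite{MS} showed that
$$P_{n-1}(t)=N_3(n,t)-1=A(t,n).$$
Hence all three theorems apply to these quantities too. In particular, the Ramsey number of a monotone path of any fixed length is determined up to a factor of $1+o(1)$ as the number of colors grows.

\subsection{Proof outline}

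We count down-sets, which are in bijection with antichains. As in \cite{FRT}, we put a flow on the cover graph. We use it as a system of edge weights that compensates for the irregular degrees. For this we need the weights to be bounded from both sides, with no logarithmic loss. Such a flow is built in Section \ref{sec:flows}, using an estimate from Section \ref{sec:levels}.

Between two consecutive levels, a down-set consists of a \emph{clean} part and some small \emph{defects}. Section \ref{sec:containers} gives a container lemma for the clean parts in the spirit of Sapozhenko \cite{Sap}. The main obstacle is that for large $t$ the levels hardly expand. So, as in the work of Galvin and Kahn \cite{GK} on $\mathbb Z^n$, the cost of describing a set has to be measured against its boundary rather than its size. We obtain a cheap first approximation by projecting onto a space of slowly varying functions, and then refine it.

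In Section \ref{sec:count} we combine the containers for all pairs of levels. The flow makes their sizes telescope, so that every unit of boundary reduces the count by a constant factor. What remains is the contribution of the defects, and this produces the terms $\tau_j$.

\subsection{Notation}

We fix a sufficiently small absolute constant $\eps>0$. We call $t$ \emph{moderate} if $t\le2^{\eps n}$, and \emph{huge} otherwise. The constants implicit in $O,\Omega,\Theta$ are absolute and do not depend on $\eps$. We always assume that $n$ is sufficiently large in terms of $\eps$. Since there are at most $tn$ levels, $t^{n-1}\le n\alpha$. Hence \eqref{eq:MS} gives Theorem \ref{thm:main} for bounded $n$, while for large $n$ it follows from Theorem \ref{thm:second}.

We write $|x|$ for the coordinate sum of $x$, $e_i$ for the unit vectors, and $\ell_n(k)$ for the size of level $k$ of $[t]^n$. The sequence $\ell_n$ is symmetric and log-concave \cite{And}. Weights of sets are sums of weights of elements. For $0<p\le1$ and real $j\ge0$, expanding $(1+p)^{|X|}$ shows that
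\begin{equation}\label{eq:subsets}
\text{a set $X$ has at most $e^{p|X|}p^{-j}$ subsets of size at most $j$.}
\end{equation}

\section{Sizes of the levels}\label{sec:levels}

We need a two-sided form of the log-concavity of $\ell_n$. Like the upper bound in \cite{FRT}, it is proved by exponential tilting and Fourier inversion.

\begin{lemma}\label{lem:levels}
If $\frac1{100}\le\frac k{(t-1)n}\le\frac{99}{100}$, then
$$\ln\frac{\ell_n(k)^2}{\ell_n(k-1)\ell_n(k+1)}=\Theta\left(\frac1{t^2n}\right).$$
Consequently $\ell_n(k\pm1)/\ell_n(k)=e^{O(1/t)}$, and if $L_k$ is $j$ levels away from the nearest middle level, then $\ln(\alpha/\ell_n(k))=\Omega(j^2/(t^2n))$.
\end{lemma}

\begin{proof}
The consequences follow by summing outwards from the middle. For the main estimate we may assume $k\le(t-1)n/2$. Let $\xi\in[t]$ be random with $\mathbb P(\xi=j)\propto e^{-\theta j/t}$, where $\theta\ge0$ is chosen so that $\mathbb E\xi=k/n$. Comparison with a geometric variable gives $\theta\cdot\mathbb E\xi\le t$, so $\theta\le200$. Thus each value of $\xi$ has probability $\Theta(1/t)$, and its variance is $\sigma^2=\Theta(t^2)$.

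Let $\varphi(y)=\mathbb Ee^{iy(\xi-k/n)}$. For $|y|\le\pi$, summation by parts gives $|\varphi(y)|=O(1/(t|y|))$. Also,
$$1-|\varphi(y)|^2=\Omega\Big(t^{-2}\sum_{j,j'\in[t]}\big(1-\cos((j-j')y)\big)\Big)=\Omega(\min\{1,t^2y^2\}).$$
Together, these give $|\varphi(y)|^2\le(1+c\sigma^2y^2)^{-1}$ for an absolute $c>0$.

Let $p_j$ be the probability that $n$ independent copies of $\xi$ sum to $k+j$. Then
$$p_0=\frac1{2\pi}\int_{-\pi}^\pi\varphi(y)^n\,dy,\qquad
p_0^2-p_{-1}p_1=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}(1-\cos(y-y'))\varphi(y)^n\varphi(y')^n\,dy\,dy'.$$
Substitute $y=u/(\sigma\sqrt n)$, and similarly for $y'$. Along any sequence of admissible triples $(n,t,k)$ with $n\to\infty$, we have $\varphi(y)^n\to e^{-u^2/2}$, because $|\xi-k/n|=O(\sigma)$. Moreover, $|\varphi(y)|^n\le(1+cu^2/4)^{-2}$ for $n\ge4$. By dominated convergence,
$$p_0^2\sim\frac1{2\pi\sigma^2n},\qquad p_0^2-p_{-1}p_1\sim\frac1{2\pi\sigma^4n^2}.$$
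Hence $1-\ell_n(k-1)\ell_n(k+1)/\ell_n(k)^2=1-p_{-1}p_1/p_0^2\sim1/(\sigma^2n)$, uniformly in $t$ and $k$.
\end{proof}

\section{Normalized flows}\label{sec:flows}

Let $k_-=\lceil(t-1)n/10\rceil$ and $k_+=(t-1)n-k_-$. Most of our work takes place in the band
$$P=L_{k_-}\cup\dots\cup L_{k_+}.$$

\subsection{A flow with two-sided bounds}

Following \cite{FRT}, a \emph{scaled normalized matching flow} (SNMF) assigns to each non-maximal point $x$ a probability distribution $f(x,\cdot)$ on the points covering it, in such a way that the uniform distribution on each level is carried to the uniform distribution on the next. Put
$$\omega(j)=\min\{j+1,\,t-1-j\}/t.$$
The square $[t]^2$ has the following SNMF, as one checks directly. At $y$, raise coordinate $i$ with probability proportional to $y_i+1$ if $|y|<t-1$, and proportional to $t-1-y_i$ otherwise. In both cases this probability is at least $\omega(y_i)$.

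In \cite{FRT}, the product construction of Harper \cite{Har} is applied one coordinate at a time and averaged over all orders of the coordinates. This gives weights $O((\log n)/n)$ near the middle. We remove the logarithm by adding the coordinates two at a time.

\begin{lemma}\label{lem:snmf}
There is an SNMF $f$ of $[t]^n$ such that whenever $x\in P$ and $x_i<t-1$,
$$\Omega(\omega(x_i)^2/n)\le f(x,x+e_i)\le O(1/n).$$
\end{lemma}

\begin{proof}
We first extend an SNMF of $[t]^a$ to $[t]^a\times[t]^2$. Let $\nu_k(j)=\ell_a(k-j)\ell_2(j)/\ell_{a+2}(k)$ be the distribution of $|y|$ for a uniform point $(x,y)$ of level $k$. At a point of level $k$ with $|y|=j$, move $y$ with probability
$$r_k(j)=\frac{\nu_k(\le j)-\nu_{k+1}(\le j)}{\nu_k(j)},$$
and move $x$ otherwise, each according to its own SNMF. By log-concavity, $\nu_{k+1}(j)/\nu_k(j)$ increases with $j$, while $\nu_{k+1}(j+1)/\nu_k(j)$ decreases. Therefore $\nu_k(<j)\le\nu_{k+1}(\le j)\le\nu_k(\le j)$, that is, $0\le r_k(j)\le1$. Also, $r_k(j)=0$ if $y$ is maximal, and $r_k(j)=1$ if $x$ is maximal. The step takes $\nu_k$ to $\nu_{k+1}$ and keeps $(x,y)$ uniform given $(|x|,|y|)$, so it is an SNMF.

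Suppose that $a$ exceeds a large constant and $\frac1{20}\le\frac k{(t-1)(a+2)}\le\frac{19}{20}$. By Lemma \ref{lem:levels}, $\nu_k(j)=\Theta(\ell_2(j)/t^2)$, and $g(j)=\nu_{k+1}(j)/\nu_k(j)$ satisfies $g(j+1)-g(j)=\Theta(1/(t^2a))$. For $j<2t-2$ and $\mu=\min\{j+1,2t-2-j\}$, the numerator of $r_k(j)$ equals
$$\sum_{u\le j<u'}\nu_k(u)\nu_k(u')(g(u')-g(u))=\Theta\left(\frac1{t^6a}\right)\sum_{u\le j<u'}\ell_2(u)\ell_2(u')(u'-u)=\Theta\left(\frac{\mu^2}{t^3a}\right).$$
Since $\nu_k(j)=\Theta(\mu/t^2)$, we get
\begin{equation}\label{eq:r}
r_k(j)=\Theta\left(\frac{\min\{j+1,\,2t-2-j\}}{ta}\right).
\end{equation}

Now order the coordinates uniformly at random, and split them into $h=\lceil n/2\rceil$ consecutive blocks of size two, except that the first block has size one if $n$ is odd. Apply the construction block by block, and let $f$ be the expectation of the resulting SNMF.

Fix $x\in P$, and condition on $i$ lying in block $l$. Let $r_{l'}$ be the value of $r$ used at $x$ when block $l'$ is added, with $r_1=1$. Then block $l$ moves with probability $r_l\prod_{l'>l}(1-r_{l'})$. Call a block \emph{mobile} if its coordinate sum lies between $(t-1)/20$ and $39(t-1)/20$. For a small absolute $c>0$, let $\mathcal E_l$ be the event that for all $l'$ with $l\le l'\le h$:
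\begin{enumerate}
\item[(a)] the average coordinate in the first $l'$ blocks lies between $(t-1)/20$ and $19(t-1)/20$;
\item[(b)] if $2l'\le h$, then at least $cl'$ of the blocks $l'+1,\dots,2l'$ are mobile.
\end{enumerate}
For a given $l'$, (a) fails with probability $O(e^{-\Omega(l')})$, by Hoeffding's inequality for sampling without replacement. For (b), note that at least $n/20$ coordinates of $x$ are at least $(t-1)/20$, and at least $n/20$ are at most $19(t-1)/20$. A block with one coordinate of each kind is mobile. So if we reveal $\lceil l'/20\rceil$ of the blocks in (b) one by one, each is mobile with conditional probability $\Omega(1)$. By Chernoff's bound, (b) also fails with probability $O(e^{-\Omega(l')})$. Hence $\mathbb P(\mathcal E_l)\ge1-O(e^{-\Omega(l)})$.

Suppose that $\mathcal E_l$ holds and $l$ exceeds a large constant. By \eqref{eq:r}, for $l'\ge l$ we have $r_{l'}=O(1/l')$, and $r_{l'}=\Omega(1/l')$ if block $l'$ is mobile. Applying (b) to $l,2l,4l,\dots$ gives $\prod_{l'>l}(1-r_{l'})=O((l/h)^{c'})$ for an absolute $c'>0$. Therefore
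$$f(x,x+e_i)\le\frac2n\sum_{l=1}^hO\left(\frac1l\Big(\frac lh\Big)^{c'}+e^{-\Omega(l)}\right)=O\left(\frac1n\right).$$
On the other hand, with probability at least $1/3$ we have $l\ge h/2$ and $\mathcal E_l$ holds. Then the product is $\Omega(1)$, and $r_l=\Omega(\omega(x_i)/n)$ by \eqref{eq:r}. When block $l$ moves, coordinate $i$ is raised with probability at least $\omega(x_i)$. This gives the lower bound.
\end{proof}

\subsection{The weighted cover graph}

Let $\rho_k=\alpha/\ell_n(k)\ge1$. Give each edge $xy$ of the cover graph, with $x\in L_k$ and $y\in L_{k+1}$, the weight $\rho_kf(x,y)$. This is a network flow of value $\alpha$ from the minimum of $[t]^n$ to the maximum, and the amount passing through each point of $L_k$ is $\rho_k$. If $t$ is moderate, let $w$ be this flow.

If $t$ is huge, some weights are too small for our purposes, so we round them. By the integrality theorem for flows, the values of any real circulation can be rounded up or down to give an integer circulation. Replace each vertex by an arc, add a return arc, and apply this theorem after scaling by $\lfloor2^{3\eps n}\rfloor$. We obtain a flow $w$ of value $\alpha$ in which the amount through each edge and each vertex has been rounded to an adjacent multiple of $1/\lfloor2^{3\eps n}\rfloor$.

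In both cases, let $\rho(x)$ be the amount of $w$ passing through $x$, and let $\Gamma$ be the graph on $P$ formed by the edges of positive weight. By Lemmas \ref{lem:levels} and \ref{lem:snmf}, the following hold with $d=\lfloor c_0n\rfloor$, where $0<c_0\le1/100$ is an absolute constant independent of $\eps$.
\begin{enumerate}
\item[(F1)] $\rho(L_k)=\alpha$, and every $x\in L_k$ has $\rho(x)\ge1$ and $\rho(x)=\Theta(\rho_k)$. If $t$ is moderate, then $\rho(x)=\rho_k$. Within $P$ we have $\rho_{k+1}=\Theta(\rho_k)$.
\item[(F2)] Every edge $xy$ of $\Gamma$ satisfies $2^{-3\eps n}\le w(xy)\le\min\{\rho(x),\rho(y)\}/d$.
\item[(F3)] If $x,x+e_i\in P$ and $\omega(x_i)\ge2^{-\eps n}$, then these points are joined in $\Gamma$ by an edge of weight $\Omega(\omega(x_i)^2\rho(x)/n)$. In particular, for moderate $t$, $\Gamma$ is the whole cover graph of $P$.
\end{enumerate}

\subsection{Expansion within a level}

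Two points form an \emph{exchange pair} if their difference is $e_i-e_j$ for some $i\ne j$. The next lemma uses the standard way of deriving a spectral gap from path coupling (see \cite[Chapters 13 and 14]{LP}).

\begin{lemma}\label{lem:exchange}
If a level $L$ is partitioned into $G$ and $B$, then at least $2\min\{|G|,|B|\}/t$ exchange pairs meet both parts.
\end{lemma}

\begin{proof}
Let $\mathsf E_{ij}$ be the orthogonal projection that averages a function on $L$ along the lines parallel to $e_i-e_j$. Let $x,y$ be an exchange pair. Uniform points of the lines through $x$ and $y$ can be coupled so that they are equal or form an exchange pair. Indeed, if $x$ and $y$ agree in coordinates $i$ and $j$, use a translation. If they differ in exactly one of them, use the SNMF of $[t]^2$. If they differ in both, the lines coincide and we take the points equal.

So the mean of the $\binom n2$ operators $\mathsf E_{ij}$ multiplies the largest difference of a function across an exchange pair by at most $1-1/\binom n2$. Exchange pairs connect $L$, so this number bounds every eigenvalue with a non-constant eigenfunction. Hence
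$$\sum_{i<j}\langle\one_G,(I-\mathsf E_{ij})\one_G\rangle\ge\frac{|G||B|}{|L|}\ge\frac12\min\{|G|,|B|\}.$$
A line contributes at most $t/4$ to the left side, and contributes only if it contains an exchange pair meeting both parts.
\end{proof}

\section{Containers}\label{sec:containers}

\subsection{Clean sets}

In this section we fix $k$ with $k_-<k\le k_+$, and work in the bipartite graph $\Gamma_k$ induced by $\Gamma$ on $U=L_{k-1}$ and $V=L_k$. We write $N(\cdot)$ for neighborhoods in $\Gamma_k$. All degrees lie between $d$ and $n$, and two vertices have at most one common neighbor. If they have one, we call them \emph{siblings}. For subsets of $U$ or of $V$, the words \emph{connected} and \emph{component} refer to the sibling relation. Such a subset is \emph{small} if it has fewer than $d/2$ elements, and \emph{large} otherwise.

If $v\in T$ and $|T|\le d/2+1$, then $|N(T)|\ge|N(v)|+(|T|-1)d/2$. In particular, a large set has at least $d^2/4$ neighbors. At most $(en^2)^{j-1}$ connected sets of size $j$ contain $v$. So for any constant $K\ge1$ and $n$ large,
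\begin{equation}\label{eq:small}
\sum_{T\ni v\text{ small, connected}}K^{|T|-1}2^{-|N(T)|}\le(1+2^{-d/4})\,2^{-|N(v)|}.
\end{equation}

For $A\subseteq V$ we always write $G=N(A)$ and $B=U\setminus G$. We call $A$ \emph{clean} if $A=V\setminus N(B)$ and all components of $A$ and of $B$ are large. The clean sets $\emptyset$ and $V$ are \emph{trivial}. The \emph{boundary edges} of $A$ are the edges between $G$ and $V\setminus A$. Their total weight is
$$b(A)=w(G,V\setminus A)=\rho(G)-\rho(A).$$

\subsection{A first approximation}

Our first goal is to describe $G$ cheaply, up to an error of weight $O(b(A))$. Approximating sparse cuts within a small eigenspace is an idea familiar from algorithms, see \cite{ABS}. We combine it with Maurey's sampling argument \cite{Pis}, in the following form.

\begin{lemma}\label{lem:sample}
Let $\Pi$ be an orthogonal projection on $\mathbb R^U$, let $Y\subseteq G\subseteq U$, and let $0<q\le1$ satisfy $\|\Pi\one_u\|_2\le q$ for all $u\in Y$. Then there is $Y'\subseteq Y$ with $|Y'|\le3q|Y|$ such that the set $G'$ on which $\Pi(\one_{G\setminus Y}+q^{-1}\one_{Y'})\ge1/2$ satisfies
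$$|G\triangle G'|\le4\|(I-\Pi)\one_G\|_2^2+12q|Y|.$$
\end{lemma}

\begin{proof}
Put each point of $Y$ into $Y'$ independently with probability $q$. Both $|Y'|$ and $\|\Pi(\one_Y-q^{-1}\one_{Y'})\|_2^2$ have expectation at most $q|Y|$, so for some outcome both are at most $3q|Y|$. The squared distance from $\one_G$ to $\Pi(\one_{G\setminus Y}+q^{-1}\one_{Y'})$ is then at most $\|(I-\Pi)\one_G\|_2^2+3q|Y|$. Each point of $G\triangle G'$ contributes at least $1/4$ to it.
\end{proof}

\begin{lemma}\label{lem:moderate}
Let $t$ be moderate.
\begin{enumerate}
\item Every clean $A$ satisfies $\min\{\rho(G),\rho(B)\}\le2^{4\eps n}b(A)$.
\item Every non-trivial clean $A$ satisfies $b(A)=\Omega(n^2)$.
\item For each $\beta\ge n$ there is a family of at most $2^{\eps\beta}$ sets $G'\subseteq U$ such that every clean $A$ with $b(A)<2\beta$ has $\rho(G\triangle G')=O(\beta)$ for one of them.
\end{enumerate}
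\end{lemma}

\begin{proof}
Write $b=b(A)$, and let $Y$ be the smaller of $G$ and $B$. An exchange pair with $u\in G$ and $u'\in B$ has a common neighbor $v\in V$, and $uv$ is a boundary edge. Each boundary edge arises at most $n$ times, and has weight $\Omega(\rho_{k-1}/(t^2n))$. So Lemma \ref{lem:exchange} gives $\rho(Y)=O(t^3n^2b)$, proving part 1.

Consider the random walk on $\Gamma_k$ that moves from $x$ to $y$ with probability $w(xy)/\rho(x)\le1/d$. Its two-step transition matrix $\mathsf M$ on $U$ is symmetric and positive semidefinite. Let $r=\lfloor d/4\rfloor$. If the walk is back at its start after $2r$ steps, then its up-steps can be matched with its down-steps so that matched steps use the same coordinate. For a fixed matching, the later step of each pair is forced. Thus $\mathsf M^r(u,u)\le r!\,d^{-r}\le4^{-r}$.

Let $\Pi$ project onto the eigenspaces of $\mathsf M$ with eigenvalue at least $1/2$. Then
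$$\|\Pi\one_u\|_2^2\le2^r\mathsf M^r(u,u)\le2^{-r}.$$
Moreover, $\Pi$ fixes constants, and a two-step walk from $G$ to $B$ begins with a boundary edge. Hence
$$\|(I-\Pi)\one_Y\|_2^2=\|(I-\Pi)\one_G\|_2^2\le2\langle\one_G,(I-\mathsf M)\one_G\rangle\le2b/\rho_{k-1}.$$

If $|Y|\ge2^{r-1}$, then part 2 follows from part 1. Otherwise $\|\Pi\one_Y\|_2^2\le2^{-r}|Y|^2\le|Y|/2$, and so $\rho(Y)\le4b$. As $\rho(N(B))=\rho(B)+b$, one of $N(A)$ and $N(B)$ has weight at most $5b$. For non-trivial $A$ both have size at least $d^2/4$, and part 2 follows.

For part 3, apply Lemma \ref{lem:sample} with $Y$ in the role of $G$ and with $q=2^{-5\eps n}$. It approximates $Y$ with an error of weight $O(b)$, using a sample of size at most $6\cdot2^{-\eps n}\beta$. There are at most $2(t^n+1)^{6\cdot2^{-\eps n}\beta}\le2^{\eps\beta}$ ways to choose the sample and to say whether $Y=G$.
\end{proof}

For huge $t$, we will know $G$ in advance outside some set $R$. Let $\delta=10^{-6}$, and let $E$ be the set of points of $[t]^n$ with more than $n/4$ coordinates outside $[\delta t,(1-\delta)t]$.

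\begin{lemma}\label{lem:huge}
Let $t$ be huge, $R\subseteq U$ and $G_0\subseteq U\setminus R$. There is a family of at most $2^{|R\cap E|+O(n3^{-n}|R|)}$ sets $G'\subseteq U$ such that every clean $A$ with $G\setminus R=G_0$ has $G\triangle G'\subseteq R$ and $\rho(G\triangle G')=O(b(A))$ for one of them.
\end{lemma}

\begin{proof}
Let $g=2^{40}$. Partition $[t]^2$ into singletons and \emph{segments} $\{y+j(1,-1):0\le j<g\}$, so that the segments cover the points of $[\delta t,(1-\delta)t]^2$ and lie in $[\delta t/2,(1-\delta/2)t]^2$. Fix $\lfloor n/2\rfloor$ disjoint pairs of coordinates and take the product partition, using singletons in the remaining coordinate if $n$ is odd. This divides $U$ into cells. Each cell is a copy of $[g]^r$ for some $r\le n/2$, and $r\ge n/4-1$ if the cell contains a point outside $E$.

On a cell, let $\mathsf L=\sum_{j=1}^r(I-\mathsf E_j)$, where $\mathsf E_j$ averages along the lines of the $j$-th factor. Its eigenvalues are $j=0,\dots,r$, with multiplicities $\binom rj(g-1)^j$. Let $\Pi$ project, in each cell, onto the eigenspaces with $j\le n/8$. By symmetry, the diagonal of $\Pi$ is constant on a cell. So for $u\notin E$,
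$$\|\Pi\one_u\|_2^2\le2^rg^{n/8-r}\le9^{-n}.$$
A line of a cell that meets both $G$ and $B$ contains an exchange pair $u\in G$, $u'\in B$. By (F3), they have a common neighbor $v$, and $uv$ is a boundary edge of weight $\Omega(\rho_{k-1}/n)$. This edge determines the line. Each such line contributes $O(1)$ to $\langle\one_G,\mathsf L\one_G\rangle$, so
$$\|(I-\Pi)\one_G\|_2^2\le\frac8n\langle\one_G,\mathsf L\one_G\rangle=O(b(A)/\rho_{k-1}).$$

Specify $G\cap R\cap E$ outright, and apply Lemma \ref{lem:sample} with $Y=(G\cap R)\setminus E$ and $q=3^{-n}$. Change the resulting set to agree with $G_0$ outside $R$. It differs from $G$ in at most $O(b(A)/\rho_{k-1})+12q|R|$ points. If there are more than $24q|R|$ such points, then their weight is $O(b(A))$. Otherwise we specify them too, and take $G'=G$. The bound on the number of choices follows from \eqref{eq:subsets} with $p=q$.
\end{proof}

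\subsection{The container lemma}

A \emph{certificate} is a triple $(C,F,s)$ with $C\subseteq V$, $F\subseteq U$ and $s\ge0$. It \emph{covers} the clean set $A$ if
\begin{equation}\label{eq:cert}
A\subseteq C,\quad F\subseteq G,\quad\rho(C)\le\rho(G)-s,\quad b(A)+\rho(C\setminus A)+\rho(G\setminus F)\le500s.
\end{equation}
Its \emph{cost} is $2^{-s/2}$. If $b(A)=0$, then $(A,G,0)$ covers $A$. Let $K_0$ be an absolute constant that is valid in the bounds on $\rho(G\triangle G')$ in Lemmas \ref{lem:moderate} and \ref{lem:huge}.

\begin{lemma}\label{lem:container}
Let $G',R\subseteq U$ and $\beta>0$. The clean sets $A$ with
$$\beta\le b(A)<2\beta,\qquad G\triangle G'\subseteq R,\qquad\rho(G\triangle G')\le K_0\beta$$
can be covered by certificates of total cost at most $2\exp(2^{-\eps n^2}|R|)\cdot2^{-\beta/300}$.
\end{lemma}

Step 1 below is a weighted version of Sapozhenko's algorithm \cite{Sap}. Step 3 adapts an argument of Kahn and Park \cite{KP}; see also \cite[Lemma 3.1]{Park}.

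\begin{proof}
\emph{Step 1: the fingerprint.} Let $\theta=1/(100(3K_0+8))$. Given $A$, we build a set $Q\subseteq A\cup B$, initially empty, in two rounds.

Start with $F_0=G'$. While some $v\in A$ has $w(v,U\setminus F_0)>\theta\rho(v)$, add $v$ to $Q$ and $N(v)$ to $F_0$. At the end, put
$$C_0=\{v\in V:w(v,U\setminus F_0)\le\theta\rho(v)\}\supseteq A.$$
Since $F_0\subseteq G\cup G'$, we have $\rho(C_0\setminus A)\le2w(G\cup G',V\setminus A)\le2(K_0+2)\beta$.

Next start with $C=C_0$. While some $u\in B$ has $w(u,C)>\theta\rho(u)$, add $u$ to $Q$ and delete $N(u)$ from $C$. At the end, put
$$F=\{u\in U:w(u,C)>\theta\rho(u)\}.$$
Then $A\subseteq C$, $F\subseteq G$, and $\rho(G\setminus F)\le2w(G,V\setminus C)\le4\beta$.

By (F2), each step of the first round adds at least $\theta d$ points of $G\setminus G'$, and each step of the second deletes at least $\theta d$ points of $C_0\setminus A$. Hence $|Q|=O(\beta/n)$. Note that $Q$ determines $(C,F)$. Splitting the edges between $C$ and $U\setminus F$ according to whether they end in $G$, in $G'\setminus G$, or elsewhere, we find
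\begin{equation}\label{eq:CF}
\rho(C)-\rho(F)\le w(C,U\setminus F)\le\theta\big(\rho(G\setminus F)+\rho(G'\setminus G)+\rho(C\setminus A)\big)\le\beta/100.
\end{equation}
It follows that
\begin{equation}\label{eq:CF2}
\rho(C\setminus A)+\rho(G\setminus F)=b(A)+\rho(C)-\rho(F)\le3\beta.
\end{equation}

\emph{Step 2: counting fingerprints.} Let $A'=\{v\in V:w(v,G')>\rho(v)/2\}$, and set
$$\Sigma=A\cup G,\qquad\Sigma'=A'\cup G',\qquad X=\Sigma\triangle\Sigma'.$$
At a point of $A\triangle A'$, at least half of the weight is on boundary edges or edges into $G\triangle G'$. So $|X|\le\rho(X)=O(\beta)$. Let $Z$ be the set of endpoints of the edges leaving $\Sigma'$; it depends only on $G'$. Every such edge is a boundary edge of $A$ or meets $X$, so $|Z|=O(2^{3\eps n}\beta)$ by (F2).

If $x\in X\setminus Z$, then a neighbor of $x$ lies in $X$ exactly when it is on the same side of $\Sigma$ as $x$. So a component of the graph $\Gamma_k[X]$ that avoids $Z$ has the form $T\cup N(T)$, where $T$ is a component of $A$ or of $B$. As $A$ is clean, it has at least $d^2/4$ vertices. Choose a point of $U$ from each such component to form $T_0$. Then $T_0\subseteq R$ and $|T_0|=O(\beta/n^2)$. By \eqref{eq:subsets} with $p=2^{-\eps n^2}$, there are at most $\exp(2^{-\eps n^2}|R|)2^{O(\eps\beta)}$ choices for $T_0$.

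Let $T_1$ be a maximal subset of $(X\setminus Z)\cap(A\cup B)$ whose points have pairwise disjoint neighborhoods. These neighborhoods lie in $X$, so $|T_1|=O(\beta/n)$. Each point of $X\setminus Z$ lies in $X\cap(A\cup B)$ or has a neighbor there. Hence every point of $X$ is within distance $3$ of $T_1\cup Z$.

Also, every point of $Q$ is within distance $2$ of $X\cup Z$. Indeed, a point chosen in the first round has a neighbor in $G\setminus G'$. A point $u$ chosen in the second round has a neighbor $v\in C_0$, which has a neighbor $u'\in G\cup G'$. If $u,u'\notin X$, then $u\notin G'$ and $u'\in G'$, so $v\in Z$.

Every point of $X$ is joined to $Z\cup T_0$ by a path in $X$. It follows that all of $T_1\cup Q$ can be reached from $Z\cup T_0$ by jumps of length at most $7$ that land in $T_1\cup Q$. Explore $T_1\cup Q$ from $Z\cup T_0$ by breadth-first search. At each point, scan the ball of radius $7$ in a fixed order, writing $1$ for each newly found point of $T_1\cup Q$ and $0$ for every other point. This encodes $T_1\cup Q$ by a string of length $O(n^82^{3\eps n}\beta)$ with $O(\beta/n)$ ones. By \eqref{eq:subsets} with $p=2^{-4\eps n}$, there are $2^{O(\eps\beta)}$ such strings, and each leaves $2^{O(\beta/n)}$ choices for $Q$. So the number of pairs $(C,F)$ is at most
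\begin{equation}\label{eq:pairs}
\exp(2^{-\eps n^2}|R|)\cdot2^{O(\eps\beta)}.
\end{equation}

\emph{Step 3: the certificates.} Fix $(C,F)$, and consider the sets $A$ that lead to it. By \eqref{eq:CF} and \eqref{eq:CF2}, those with $\rho(G\setminus F)\ge\beta/50$ are covered by $(C,F,\beta/100)$.

If any sets remain, fix one of them, $A^*$, and let $G^*=N(A^*)$. For any remaining $A$, the set $G\cap G^*$ contains $F$, so there are at most $2^{\beta/50}$ choices for it. Choose a neighbor in $A$ of each point of $G\setminus G^*$. This gives $T\subseteq C\setminus A^*$ with $|T|\le|G\setminus F|\le\beta/50$ and $G=(G\cap G^*)\cup N(T)$. Now $G$ determines $A$, and $|C\setminus A^*|\le3\beta$. By \eqref{eq:subsets} with $p=1/100$, the number of remaining sets is at most
$$2^{\beta/50}e^{3\beta/100}100^{\beta/50}\le2^{\beta/4}.$$
Cover each of them by its own certificate $(A,G,\beta)$. The total cost for the pair $(C,F)$ is at most $2^{-\beta/200}+2^{-\beta/4}$. Multiplying by \eqref{eq:pairs} completes the proof, as $\eps$ is small.
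\end{proof}

\section{Counting antichains}\label{sec:count}

\subsection{Encoding a down-set}\label{sec:encode}

Let $D$ be a down-set of $[t]^n$, and let $S=D\cap P$ and $S_k=S\cap L_k$. For $k_-<k\le k_+$ we make the following definitions in $\Gamma_k$. Let $S_k'$ be the union of the large components of $S_k$, and let
$$B^0_{k-1}=L_{k-1}\setminus N(S_k')\supseteq L_{k-1}\setminus S.$$
Let $B_{k-1}$ be the union of the large components of $B^0_{k-1}$, and put
$$G_{k-1}=L_{k-1}\setminus B_{k-1},\qquad A_k=L_k\setminus N(B_{k-1}).$$
Also set $A_{k_-}=L_{k_-}$ and $G_{k_+}=\emptyset$. From now on, $A=\bigcup_kA_k$, $G=\bigcup_kG_k$ and $M=A\setminus G$.

The \emph{bumps} are the points of $J^+=S\setminus A$, and the \emph{pits} are the points of $J^-=G\setminus S$. Together they form the set $J$ of \emph{defects}. Write $N^+$ and $N^-$ for upper and lower neighborhoods in $\Gamma$, and let $N(J)=N^-(J^+)\cup N^+(J^-)$. Neighbors, siblings and components are understood via $N^-$ for bumps, and via $N^+$ for pits.

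Call $x\in P$ \emph{regular} if $\Gamma$ contains every edge of the cover graph of $P$ whose ends are both within $\ell_1$-distance $2$ of $x$. Let $J_\irr$ be the set of defects that are not regular. It is empty when $t$ is moderate.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item For $k>k_-$, the set $A_k$ is clean and $N^-(A_k)=G_{k-1}$.
\item A bump in $L_k$ lies in a small component of $S_k$, and a pit in $L_k$ lies in a small component of $L_k\setminus S$. Also, $N^-(J^+)\subseteq S\setminus G$ and $N^+(J^-)\subseteq A\setminus S$.
\item $G\setminus J_\irr\subseteq A$ and $N(J)\setminus J_\irr\subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $\Gamma_k$. Clearly $S_k'\subseteq A_k$ and $N(A_k)\subseteq G_{k-1}$. A point $u\in G_{k-1}$ either has a neighbor in $S_k'$, or lies in a small component of $B^0_{k-1}$, in which case $N(u)\subseteq A_k$. Either way, $u$ has a neighbor in a large component of $A_k$. This proves part 1.

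A pit has no neighbor in $S_k'$, so it is a point of the second kind. This gives the claims about pits in part 2. A bump $v$ is not in $S_k'$, so it lies in a small component of $S_k$. Then $N(v)$ is a large connected subset of $B^0_{k-1}$, so it avoids $G$. This proves part 2.

By part 2 and the definition of $J$, the inclusions in part 3 hold outside $J$. It remains to consider regular defects.

Let $v$ be a regular bump, and let $y\in N^+(v)$. By regularity, all other points of $N^-(y)$ are siblings of $v$. So fewer than $d/2$ points of $N^-(y)$ are in $S$, and more than $d/2$ are outside $S$. The latter lie in a large component of $B^0_{|v|}$. Hence $y\notin S\cup A$. As this holds for all $y$, we get $v\notin G\cup N(J)$.

Similarly, let $u$ be a regular pit, and let $y\in N^-(u)$. More than $d/2$ points of $N^+(y)$ are in $S$, and hence in $S'_{|u|}$. Thus $y\in S\cap G$. As this holds for all $y$, we get $u\in A\setminus N(J)$.
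\end{proof}

By part 2, the components of $J^+$ and $J^-$ are small and have pairwise disjoint neighborhoods.

Suppose that for each $k>k_-$ a certificate $(C_k,F_{k-1},s_k)$ covers $A_k$. Let $C=L_{k_-}\cup\bigcup_kC_k$, $F=\bigcup_kF_{k-1}$ and $s=\sum_ks_k$. Summing \eqref{eq:cert} and using $\rho(L_{k_-})=\alpha$, we obtain
\begin{equation}\label{eq:telescope}
\rho(C)-\rho(G)\le\alpha-s,\qquad M\subseteq C\setminus F,\qquad|(C\setminus F)\setminus M|\le500s.
\end{equation}
Let $\Phi=C\setminus(G\cup J\cup N(J))$ be the set of \emph{free} points.

\begin{lemma}\label{lem:free}
We have
\begin{equation}\label{eq:pointwise}
\one_\Phi+\one_{N(J)}\le\one_C-\one_G+\one_{J_\irr}.
\end{equation}
Moreover, $\sum_S2^{-|\Phi|}\le1$, where $S$ ranges over the sets with given certificates and given $J^+,J^-$.
\end{lemma}

\begin{proof}
Outside $J_\irr$, the sets $\Phi$, $N(J)$ and $G$ are disjoint subsets of $C$, by Lemma \ref{lem:structure}. On $J_\irr$, inequality \eqref{eq:pointwise} holds because $\Phi\cap J=\emptyset$ and $N(J)\cap G\subseteq N^+(J^-)\subseteq C$.

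For the second claim, reveal $S$ level by level from the top. On reaching $L_k$ we know $G_k$, as it depends only on $S_{k+1}$. So we know $\Phi\cap L_k$. We also know which of the other points of $L_k$ are in $S$. For points of $J\cup N(J)$ this is dictated by $J^+$ and $J^-$. Of the rest, those in $G$ belong to $S$, and those outside $C$ do not. So if we decide the free points by fair coins, each $S$ is produced with probability $2^{-|\Phi|}$.
\end{proof}

\subsection{Antichains close to a middle level}

Let $\mathcal J$ be the family of antichains $J\subseteq W$ such that $J\cap L_{m-1}$ and $J\cap L_{m+1}$ have only small components. Here two points $v,v'$ of the same level count as siblings if $\partial v\cap\partial v'\ne\emptyset$. Put
$$\Xi=\sum_{J\in\mathcal J}2^{-|\partial J|}.$$
Call an antichain $I$ \emph{close to $L_m$} if $I\setminus L_m\in\mathcal J$. There are exactly $2^\alpha\Xi$ such antichains. By symmetry, the same definition and count apply to the other middle level, if there is one.

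The series for $\ln\Xi$ is a cluster expansion, used in this context in \cite{JMP,JPS}. We bound its tail by Dobrushin's inductive argument \cite{Dob}.

\begin{lemma}\label{lem:cluster}
For all $t\ge2$ and $1\le j<d/2$, we have $|\ln\Xi-(\tau_1+\dots+\tau_j)|\le16\cdot2^{-2nj/5}\tau_1$.
\end{lemma}

\begin{proof}
For $Y\subseteq W$, let $\Xi_Y(z)$ be the sum of $z^{|J|}2^{-|\partial J|}$ over $J\in\mathcal J$ with $J\subseteq Y$. Let $z\in\mathbb C$ with $|z|\le r:=2^{2n/5}$. We show by induction on $|Y|$ that $\Xi_Y(z)\ne0$ and that, for $v\in Y$,
\begin{equation}\label{eq:ratio}
\left|\Xi_Y(z)/\Xi_{Y\setminus\{v\}}(z)-1\right|\le4r2^{-|\partial v|}\le4\cdot2^{-n/10}.
\end{equation}
Considering the component of $v$, we have
$$\Xi_Y=\Xi_{Y\setminus\{v\}}+\sum_Tz^{|T|}2^{-|\partial T|}\Xi_{Y\setminus T^*}.$$
Here $T\ni v$ ranges over the small connected subsets of $Y$ in the level of $v$, and $T^*=\{y\in W:\partial y\cap\partial T\ne\emptyset\}$. As $|T^*|\le2n^2|T|$, induction gives $|\Xi_{Y\setminus T^*}/\Xi_{Y\setminus\{v\}}|\le2$. Also, $|\partial T|\ge|\partial v|+0.45n(|T|-1)$. So the left side of \eqref{eq:ratio} is at most $2r2^{-|\partial v|}\sum_{i\ge0}(en^2r2^{-0.45n})^i$, which completes the induction.

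It follows that $\ln\Xi_W(z)$ is analytic and bounded in modulus by $8r\tau_1$ on $|z|\le r$. By Cauchy's estimate, its $i$-th coefficient has modulus at most $8\tau_1r^{1-i}$. For $i<d/2$ this coefficient is $\tau_i$. Now set $z=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymp}}

Let $t$ be moderate. We show that
\begin{equation}\label{eq:goal}
A(t,n)\le\big(\kappa+2^{-\Omega(n^2)}\big)\,2^\alpha\,\Xi.
\end{equation}
This suffices. Indeed, an antichain close to two different middle levels lies in their union and has at most $2\alpha/d$ points in each, so there are only $2^{o(\alpha)}$ of these. Thus $\kappa2^\alpha\Xi-O(2^{\alpha/2})$ antichains are close to a middle level, and by \eqref{eq:goal} they make up all but a $2^{-\Omega(n^2)}$ proportion of the antichains. The formula then follows from Lemma \ref{lem:cluster} with $j=\lceil3\log_2t\rceil$, since $\tau_1\le t^n2^{-n/2}$.

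Apply Lemmas \ref{lem:moderate} and \ref{lem:container} with $R=U$, so that $2^{-\eps n^2}|R|\le1$, and with $\beta=\Omega(n^2)$ ranging over powers of two. For each $k$, the non-trivial clean sets are covered by certificates of total cost at most $\zeta=2^{-\Omega(n^2)}$. Assign to each of these sets one certificate covering it. Assign to the trivial sets the \emph{trivial certificates} $(\emptyset,\emptyset,0)$ and $(V,U,0)$. Fix a sequence of certificates, and let $\mathcal D\ne\emptyset$ be the family of down-sets that receive it. For $D\in\mathcal D$, put
$$\lambda=\rho(M)-|M|=\sum_{x\in M}(\rho(x)-1).$$
Since $J_\irr=\emptyset$, we have $G\subseteq A\subseteq C$ and $N(J)\subseteq M$. By \eqref{eq:telescope} and \eqref{eq:pointwise},
$$|\Phi|+|N(J)|\le|C\setminus G|\le\rho(C\setminus G)-\lambda\le\alpha-s-\lambda.$$

\emph{The levels outside $P$.} A point of $L_k$ with $k>k_+$ can be in $D$ only if all points of $L_{k_+}$ below it are in $S$. All flow through these candidates passes through $S_{k_+}$, and $\rho_k\ge\rho_{k_+}$, so there are at most $|S_{k_+}|$ of them. The levels below $P$ are symmetric. Hence $S$ extends to a down-set in at most $2^{tn(|S_{k_+}|+|L_{k_-}\setminus S|)}$ ways. Each point of $S_{k_+}\cup(L_{k_-}\setminus S)$ is in $M$, or is a defect and so has a neighbor in $M$. On the four levels involved, $\rho\ge2^{\Omega(n)}\ge10tn^2$ by Lemma \ref{lem:levels}. So there are at most $2^{\lambda/2}$ extensions.

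Choose a member of $\mathcal D$ that minimizes $\lambda$, and mark its data with a star. By Lemma \ref{lem:free},
\begin{equation}\label{eq:D}
|\mathcal D|\le2^{\alpha-s-\lambda^*/2}\sum_{(J^+,J^-)}2^{-|N(J)|},
\end{equation}
where the sum is over the pairs that occur in $\mathcal D$.

\emph{The defects.} Outside the middle levels $\rho-1=\Omega(1/(t^2n))$, so $M^*$ has $O(t^2n\lambda^*)$ points there. Suppose that $\kappa=2$. Then $M^*\cap L_m\subseteq B^*_m$ and $|M^*\cap L_{m+1}|\le|A^*_{m+1}|\le|G^*_m|$. By Lemma \ref{lem:moderate}, one of the two middle levels contains at most $2^{4\eps n}\cdot500s$ points of $M^*$. So for either value of $\kappa$, \eqref{eq:telescope} gives a middle level $L$ with
$$|(C\setminus F)\setminus L|\le2^{5\eps n}(s+\lambda^*).$$
Now take any $D\in\mathcal D$. The bumps directly above $L$ and the pits directly below $L$ have disjoint neighborhoods, so they form an antichain with small components. Their contribution to the sum in \eqref{eq:D} is therefore a factor of at most $\Xi$. Every other defect has a neighbor in $(C\setminus F)\setminus L$. By \eqref{eq:small}, the components of these defects contribute a factor of at most
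$$\exp\left(2n\cdot2^{5\eps n}(s+\lambda^*)\cdot2^{1-d}\right)\le2^{(s+\lambda^*)/4}.$$
Consequently $|\mathcal D|\le2^\alpha\,\Xi\cdot2^{-s/2-\lambda^*/4}$.

\emph{The sum over certificates.} Since $G\subseteq A$, if $A_k=L_k$ then $A_{k-1}=L_{k-1}$, and if $A_k=\emptyset$ then $A_{k+1}=\emptyset$. So the non-trivial certificates in a sequence occupy an interval of levels, and when this interval is non-empty it determines the other certificates. The sum of $2^{-s/2}$ over such sequences is at most $tn\sum_{j\ge1}\zeta^j=2^{-\Omega(n^2)}$.

If all certificates are trivial, then $M=L_k$ for some $k$, which determines the sequence, and $\lambda^*=\alpha-|L_k|$. This is zero for $\kappa$ values of $k$. For the others it is $\Omega(\alpha/(t^2n))\ge n^2$. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:second}}

For all $t$, Lemma \ref{lem:cluster} gives $\ln\Xi=(1+O(2^{-2n/5}))\tau_1$, and $A(t,n)\ge2^\alpha\Xi$. Also $\tau_1\ge2^{\Omega(n)}$: use $\tau_1\ge2^{-n}|W|$ if $t\ge3$, and $|\partial v|\le n/2+2$ if $t=2$. So for moderate $t$ the theorem follows from \eqref{eq:goal}.

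Let $t$ be huge. Since $\tau_1\ge2^{-n}|W|\ge(1-O(1/t))2^{1-n}\alpha$, both assertions of the theorem will follow from
\begin{equation}\label{eq:goal2}
\ln A(t,n)\le\alpha\ln2+(1+2^{-\eps n/4})\,2^{1-n}\alpha.
\end{equation}

\emph{Locating the down-set.} Let $\eta=2^{-\eps n/2}$, and call $j\in[t]$ \emph{outer} if $\min\{j,t-1-j\}<\eta t$. Let $\Lambda\subseteq[t]$ consist of the outer values and the multiples of $4$. Then $|\Lambda|\le t/3$, so by \eqref{eq:MS} there are at most $2^{2(t/3)^{n-1}}$ choices for $D\cap\Lambda^n$. Fix one, and let $\mathcal D_0$ be the family of down-sets with this intersection. For $D,D'\in\mathcal D_0$,
\begin{equation}\label{eq:grid}
\text{if $y\preceq y'$, $y'\in D'$, and every interval $[y_i,y_i']$ meets $\Lambda$, then $y\in D$.}
\end{equation}

Let $R$ be the set of $x\in[t]^n$ whose $\ell_1$-ball of radius $2$ in $[t]^n$ contains both a point inside some member of $\mathcal D_0$ and a point outside some member of $\mathcal D_0$. By \eqref{eq:grid}, each line parallel to $(1,\dots,1)$ contains at most $7$ points of $R$. So a box with side lengths $t_1,\dots,t_n$ contains at most $7\sum_i\prod_{j\ne i}t_j$ points of $R$. This gives
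$$|R|\le7nt^{n-1},\qquad|R\cap E|\le4^n\cdot7n(2\delta)^{n/4-1}t^{n-1}\le3^{-n}t^{n-1}.$$
Counting these lines by their lowest or highest points, we also get
$$|R\setminus P|\le14n\binom{k_-+n-1}{n-1}\le3^{-n}t^{n-1}.$$

All members of $\mathcal D_0$ agree outside $R$. Their sets $G$ agree outside $R$ as well. Indeed, let $x\in P\setminus R$ with $|x|=k<k_+$. If the ball around $x$ lies in $D$, then $N^+(x)\subseteq S'_{k+1}$ and so $x\in G$. If the ball avoids $D$, then $x$ and all its siblings in $\Gamma_{k+1}$ lie in $B_k^0$, and so $x\notin G$. Finally, every defect lies in $R$, by part 2 of Lemma \ref{lem:structure}.

For each $k$, apply Lemmas \ref{lem:huge} and \ref{lem:container} with the set $R\cap L_{k-1}$. If $b(A_k)=0$, then $G_{k-1}=G'$, which needs one certificate for each $G'$. Otherwise $b(A_k)\ge2^{-3\eps n}$, and the sum of $2^{-\beta/300}$ over the relevant powers of two is $O(n)$. Multiplying over the levels, we obtain certificate sequences for all members of $\mathcal D_0$, with
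\begin{equation}\label{eq:cost}
\sum2^{-s/2}\le\exp\left(O\big(|R\cap E|+n3^{-n}|R|+tn\log n\big)\right)=\exp\left(O(n^23^{-n}t^{n-1})\right).
\end{equation}

\emph{The defects.} Fix one of these sequences, and let $\mathcal D\subseteq\mathcal D_0$ be the family it covers, which we may assume is non-empty. By \eqref{eq:telescope} and \eqref{eq:pointwise},
$$|\Phi|\le\rho(\Phi)\le\alpha-s-\rho(N(J))+\rho(J_\irr).$$
Let $T$ be a component of $J^+$ or $J^-$, and let $\rho'\ge1$ be the least weight of a point of $N(T)$. By (F1), there is an absolute constant $K_1$ such that
$$\rho(N(T))-\rho(T\cap J_\irr)\ge\rho'\big(|N(T)|-K_1|T\cap J_\irr|\big)\ge|N(T)|-K_1|T\cap J_\irr|,$$
where the last step uses $|N(T)|\ge d|T|/2$.

Let $a_j$ be the number of points with exactly $j$ outer coordinates that are a bump of some member of $\mathcal D$, plus the corresponding number for pits. By (F3), such a defect has at least $n-j$ neighbors, and it is regular if $j=0$. By Lemma \ref{lem:free} and \eqref{eq:small}, the number of sets $S$ arising from $\mathcal D$ is at most
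\begin{equation}\label{eq:S}
2^{\alpha-s}\exp\Big((1+2^{-d/4})2^{-n}a_0+O\Big(\sum_{j\ge1}2^{j-n}a_j\Big)\Big).
\end{equation}

To bound $a_0$, let $H$ be the box of points with $\min\{x_i,t-1-x_i\}\ge\eta t-1$ for all $i$. All points of $H\cap P$ are regular. For any member of $\mathcal D$ we have $N^-(A)\subseteq G$ and $G\cap H\subseteq A$. So every point of $H\cap P$ strictly below a point of $A\cap H$ is in $G$. Thus $M\cap H$ is an antichain, and $|(C\setminus F)\cap H|\le\alpha+500s$ by \eqref{eq:telescope}. By Lemma \ref{lem:structure}, the map $v\mapsto v-e_1$ sends all bumps counted by $a_0$ into $(C\setminus F)\cap H$, and $v\mapsto v+e_1$ does the same for pits. Hence
$$a_0\le2\alpha+1000s.$$

Next, let $v$ be a defect of $D\in\mathcal D$ whose only outer coordinate is the $i$-th. The points $v+e_j-e_{j'}$, with $i,j,j'$ distinct, are siblings of $v$, and there are more than $d$ of them. So among $v$ and these points, one is in $D$ and one is not. Since $v_i\in\Lambda$, \eqref{eq:grid} shows that each line parallel to $(1,\dots,1)-e_i$ contains at most $7$ such points $v$, over all $D\in\mathcal D$. Therefore $a_1=O(n^2\eta t^{n-1})$.

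For $j\ge2$, the bound for boxes gives $a_j\le(2n)^j\cdot7n(2\eta)^{j-1}t^{n-1}$. Altogether, $\sum_{j\ge1}2^ja_j=O(n^3\eta t^{n-1})=O(n^4\eta\alpha)$, and \eqref{eq:S} is at most
$$2^{\alpha-s/2}\exp\left((1+2^{-\eps n/3})\,2^{1-n}\alpha\right).$$

Now sum over the certificate sequences using \eqref{eq:cost}, and multiply by the numbers of choices for $D\cap(R\setminus P)$ and for $D\cap\Lambda^n$. This contributes a factor of $\exp(O(n^33^{-n}\alpha))$, and \eqref{eq:goal2} follows.\qed

\section{Concluding remarks}

The proof of Theorem \ref{thm:asymp} shows that for $t\le2^{cn}$, almost every antichain is close to a middle level. This range is optimal apart from the value of $c$. To see this, fix $y\in L_{m+2}$. At most $n^2$ points of $L_m$ and $O(n^3)$ points of $W$ lie below $y$. By \eqref{eq:ratio}, at least $2^{\alpha-n^2-1}\Xi$ antichains close to $L_m$ avoid these points, and $y$ can be added to each of them. Hence
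$$A(t,n)\ge|L_{m+2}|\cdot2^{\alpha-n^2-1}\,\Xi.$$
So for $t\ge4^n$, almost no antichain is close to a middle level. It would be interesting to locate this transition, and to find the terms of $\ln A(t,n)$ beyond $\tau_1$ when $t$ is above it.

\begin{thebibliography}{99}

\bibitem{And} I. Anderson. \emph{Combinatorics of Finite Sets.} Oxford University Press, 1987.

\bibitem{ABS} S. Arora, B. Barak, and D. Steurer. \emph{Subexponential algorithms for unique games and related problems.} J. ACM 62 (2015).

\bibitem{CCT} T. Carroll, J. Cooper, and P. Tetali. \emph{Counting antichains and linear extensions in generalizations of the Boolean lattice.} Manuscript (2009).

\bibitem{Dob} R. L. Dobrushin. \emph{Estimates of semi-invariants for the Ising model at low temperatures.} Amer. Math. Soc. Transl. Ser. 2, 177 (1996): 59--81.

\bibitem{FRT} V. Falgas-Ravry, E. R\"aty, and I. Tomon. \emph{Dedekind's problem in the hypergrid.} arXiv:2310.12946 (2023).

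\bibitem{GK} D. Galvin and J. Kahn. \emph{On phase transition in the hard-core model on $\mathbb Z^d$.} Combin. Probab. Comput. 13 (2004): 137--164.

\bibitem{Har} L. H. Harper. \emph{The morphology of partially ordered sets.} J. Combin. Theory Ser. A 17 (1974): 44--58.

\bibitem{JMP} M. Jenssen, A. Malekshahian, and J. Park. \emph{On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice.} arXiv:2411.03400 (2024).

\bibitem{JPS} M. Jenssen, J. Park, and M. Sarantis. \emph{On the number of antichains in $\{0,1,2\}^n$.} arXiv:2601.07650 (2026).

\bibitem{Kahn} J. Kahn. \emph{Entropy, independent sets and antichains: a new approach to Dedekind's problem.} Proc. Amer. Math. Soc. 130 (2002): 371--378.

\bibitem{KP} J. Kahn and J. Park. \emph{The number of maximal independent sets in the Hamming cube.} Combinatorica 42 (2022): 853--880.

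\bibitem{KM} D. Kleitman and G. Markowsky. \emph{On Dedekind's problem: the number of isotone Boolean functions. II.} Trans. Amer. Math. Soc. 213 (1975): 373--390.

\bibitem{Kor} A. D. Korshunov. \emph{The number of monotone Boolean functions.} Problemy Kibernet. 38 (1981): 5--108.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times.} Second edition, American Mathematical Society, 2017.

\bibitem{MS} G. Moshkovitz and A. Shapira. \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem.} Adv. Math. 262 (2014): 1107--1129.

\bibitem{NSS} J. Noel, A. Scott, and B. Sudakov. \emph{Supersaturation in posets and applications involving the container method.} J. Combin. Theory Ser. A 154 (2018): 247--284.

\bibitem{Park} J. Park. \emph{Note on the number of balanced independent sets in the Hamming cube.} arXiv:2103.11198 (2021).

\bibitem{PST} J. Park, M. Sarantis, and P. Tetali. \emph{Note on the number of antichains in generalizations of the Boolean lattice.} Combinatorial Theory 5(1) (2025), \#7.

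\bibitem{Pis} G. Pisier. \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey.} S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.

\bibitem{PZ} C. Pohoata and D. Zakharov. \emph{On the number of high-dimensional partitions.} arXiv:2112.02436 (2021).

\bibitem{Sap} A. A. Sapozhenko. \emph{On the number of antichains in multilevelled ranked posets.} Discrete Math. Appl. 1 (1991): 149--169.

\end{thebibliography}
\end{document}
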